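\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\Ob{\overline{\Omega}}
\newcommand*\diw{\operatorname{div}}

\begin{document}

\title{The equation $\diw u+\langle a,u\rangle=f$ with critical coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem
$$
\diw u+\langle a,u\rangle=f \ \text{ in }\Omega\subset\R^n,\qquad u=0\ \text{ on }\partial\Omega,
$$
where $a\in L^q$ is not a gradient. For $q>n$ and $\Omega$ Lipschitz, Bousquet and Csat\'o found one linear solution operator which maps $L^p$ into $W^{1,p}_0$ for all $1<p\le q$. We prove this for all $q\geq n$, the endpoint $p=q=n$ included, and on every John domain. This range of exponents is optimal. In higher order Sobolev and H\"older spaces we also reach the critical coefficients, and we remove the extra derivative on $\partial\Omega$, as those authors expected to be possible. The main tool is a linear, weighted version of the Bourgain--Brezis theorem on the divergence equation.
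\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a domain, by which we always mean a bounded connected open set. Given $a:\Omega\to\R^n$ and $f:\Omega\to\R$, we seek a vector field $u$ such that
\begin{equation}\label{Ea}\tag{$E_a$}
\begin{cases}
T_au:=\diw u+\langle a,u\rangle=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We call $a$ a \emph{gradient} if $a=\nabla A$ for some $A\in W^{1,1}_{\rm loc}(\Omega)$. In that case $f$ is subject to the condition $\int_\Omega e^Af=0$. Otherwise there is no compatibility condition, at least for sufficiently regular $a$ and $\Omega$ \cite{CD,BC}. Following \cite{BC}, we look for a right inverse of $T_a$ which is linear and \emph{universal}: a single operator should serve in all the spaces under consideration.

The space $L^n$ is critical for the coefficient, since its norm is invariant under the scaling $a\mapsto\lambda a(\lambda\,\cdot)$ of the equation. The delicate case is when both $a$ and $f$ are merely in $L^n$. As $W^{1,n}_0\not\subset L^\infty$, the operator $T_a$ then need not map $W^{1,n}_0$ into $L^n$. Bourgain and Brezis \cite{BB03} showed that $\diw u=f$ has solutions in $W^{1,n}_0\cap L^\infty$, but also that bounded solutions cannot be given by a continuous linear operator. We shall see that $T_a$ nevertheless has a linear right inverse.

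\subsection{The main results}

We write $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$ and $L^{1+}=\bigcup_{p>1}L^p(\Omega)$. Recall that $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and $c>0$ such that every point of $\Omega$ is the origin of a curve $\gamma$, parametrized by arc length and ending at $x_0$, with $d(\gamma(s))\ge cs$. Lipschitz domains are John domains, and so are the slit disc and the von Koch snowflake.

\begin{theorem}\label{th-main}
Let $\Omega$ be a John domain and assume that $a\in L^n(\Omega;\R^n)$ is not a gradient. There is a linear operator
$$
S_a:L^{1+}\to\bigcup_{p>1}W^{1,p}_0(\Omega;\R^n)\qquad\text{with}\qquad T_aS_af=f\quad\text{for all }f\in L^{1+},
$$
which has the following property. Whenever $n\le q<\infty$ and $a\in L^q$, it is continuous from $L^p(\Omega)$ into $W^{1,p}_0(\Omega;\R^n)$ for every $1<p\le q$.
\end{theorem}

As in \cite{BC}, let $W^{k,p}_z=W^{k,p}\cap W^{1,p}_0$, and let $C^{k,\alpha}_z$ consist of the elements of $C^{k,\alpha}(\Ob)$ that vanish on $\partial\Omega$. Throughout, $0<\alpha<1$.

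\begin{theorem}\label{th-univ}
If $\Omega$ is a Lipschitz domain, the operator $S_a$ of Theorem \ref{th-main} can be chosen so that the following also hold, for all integers $m\ge0$.
\begin{enumerate}
\item If $\Omega$ is of class $C^{m,1}$ and $a\in W^{m,r}$ with $\frac n{m+1}\le r<\infty$, then $S_a$ is continuous from $W^{m,p}$ into $W^{m+1,p}_z$ for every $1<p\le r$.
\item If $\Omega$ is of class $C^{m+1,\alpha}$ and $a\in C^{m,\alpha}(\Ob;\R^n)$, then $S_a$ is continuous from $C^{m,\alpha}(\Ob)$ into $C^{m+1,\alpha}_z$.
\end{enumerate}
If instead $a=\nabla A\in L^n$, there is a linear operator $S_a$ with all these continuity properties such that $T_aS_af=f$ if and only if $\int_\Omega e^Af=0$.
\end{theorem}

The next statement shows in what sense the assumptions are optimal.

\begin{theorem}\label{th-sharp}
Let $\Omega$ be a domain and $1<p<\infty$.
\begin{enumerate}
\item[(i)] Let $m\geq0$ and $mp<n$. There exist $f\in W^{m,p}(\Omega)$ and a field $a$, which is not a gradient and lies in $W^{l,r}$ whenever $l\geq 0$ and $1\le r<\frac n{l+1}$, such that $T_au=f$ has no solution in $W^{m+1,p}_{\rm loc}$.
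\item[(ii)] Let $p>n$. There exists $a\in\bigcap_{q<p}L^q$, not a gradient, such that $T_au=1$ has no solution in $W^{1,p}_0$.
\item[(iii)] Let $\Omega$ be Lipschitz, $a\in L^\infty$ and $k\ge1$. If $T_au=1$ has a solution in $C^{k,\alpha}_z$, then $\Omega$ is of class $C^{k,\alpha}$.
\item[(iv)] Let $\Omega\subset\R^2$ be simply connected, $a\in L^2$ and $p<2$. If $T_a:W^{1,p}_0\to L^p$ is onto, then $\Omega$ is a John domain.
\end{enumerate}
\end{theorem}

Thus, for a John domain, $1<p<\infty$ and $1\le q\le\infty$, problem \eqref{Ea} is solvable in $W^{1,p}_0$ for all $f\in L^p$ and all non-gradient $a\in L^q$ \emph{if and only if}
$$
q\ge\max(p,n).
$$

\begin{remark}
By (iii), the assumption on $\Omega$ in the H\"older case is necessary. By (iii) and the Morrey embedding with $p$ large, the class $C^{m,1}$, $m\geq1$, in the Sobolev case cannot be replaced by any $C^{m,\beta}$ with $\beta<1$. We do not determine the minimal regularity of $\partial\Omega$ for one fixed value of $p$.
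\end{remark}

The endpoints $p=q=n$ and $p=r=\frac n{m+1}$ rest on the following result.

\begin{theorem}\label{th-BB}
Let $\Omega$ be a domain, let $\omega\in L^1(\Omega)$ satisfy $\omega\ge0$, $\omega\not\equiv0$, and let $N\ge1$. There is a linear operator $Q$ on $\bigcup_{p>1}W^{1,p}(\Omega;\R^n)$ such that $\diw Qu=0$ for every $u$ and, for all integers $1\le k\le N$:
\begin{enumerate}
\item For $1<p<\infty$, $Q$ maps $W^{k,p}$ into $W^{k,p}_0$, with $\|D^kQu\|_{L^p}\le C\|D^ku\|_{L^p}$. It is also continuous from $C^{k,\alpha}(\Ob)$ into $C^{k,\alpha}_z$.
\item If $p=n/k>1$, then for every $u\in W^{k,p}(\Omega;\R^n)$,
\begin{equation}\label{eq-weighted}
\Big(\int_\Omega|u-Qu|^p\,\omega\Big)^{1/p}\le C\,\|\omega\|_{L^1}^{1/p}\Big(\|D^ku\|_{L^p}+\|u/d\|_{L^n}\Big).
\end{equation}
\end{enumerate}
The constants $C$ depend only on $n$, $N$ and $p$.
\end{theorem}

The operator $Q$ depends on $\omega$, but the constants do not. If one gives up linearity, this yields bounded solutions.

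\begin{corollary}\label{cor-bounded}
Under the assumptions of Theorem \ref{th-main}, problem \eqref{Ea} has a solution in $W^{1,n}_0\cap L^\infty$ for every $f\in L^n(\Omega)$.
\end{corollary}

\subsection{Comparison with previous results}

Problem \eqref{Ea} was introduced by Csat\'o and Dacorogna \cite{CD}, for smooth data. The closest results are those of Bousquet and Csat\'o \cite[Theorems 1 and 3]{BC}. The assumptions compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
space of $f$& \cite{BC} & this paper\\ \hline
$L^p$, $p\le q$& $q>n$, $\Omega$ Lipschitz& $q\ge n$, $\Omega$ John\\
$W^{m,p}$, $p\le r$& $r>\frac n{m+1}$, $\Omega\in C^{m+2}$& $r\ge\frac n{m+1}$, $\Omega\in C^{m,1}$\\
$C^{m,\alpha}$& $\Omega\in C^{m+2,\alpha}$& $\Omega\in C^{m+1,\alpha}$
\end{tabular}
\end{center}
In \cite[Remark 4]{BC} it is predicted that $C^{m+1}$ and $C^{m+1,\alpha}$ domains suffice. Theorem \ref{th-univ} confirms this. It also supplies the universal inverse for $a=0$ which is reported as missing in that remark. For $a=0$ and one fixed space, solvability under sharp assumptions on $\Omega$ was already known; see the discussion after \cite[Lemma 6]{BC}. On John domains the case $a=0$ is due to Acosta, Dur\'an and Muschietti \cite{ADM}; see also \cite{DRS}. Integral right inverses for a wide class of operators with variable coefficients are constructed in \cite{IMOT}; to our knowledge they do not cover $a\in L^n$.

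Bounded solutions in critical Sobolev spaces go back to \cite{BB03,BB07}. For extensions to other spaces see \cite{BRWY} and the recent papers \cite{Ar,DDSWY}. Bousquet, Moonens, Picon and Russ \cite{BMPR} obtain solutions in $W^{1,n}_0\cap L^\infty$ for general divergence type operators with smooth coefficients on smooth domains. Corollary \ref{cor-bounded} concerns only $T_a$, but allows critical coefficients and John domains. We have not found a linear statement such as Theorem \ref{th-BB} in the literature. Its proof uses none of these results.

\subsection{Some ideas of the proof}

From \cite{BB03,BC} we take the general scheme: find $S$ such that $T_aS=I+K$ with $K$ compact, and then remove a finite dimensional defect. On $L^n$, no operator $S$ independent of $a$ can work. Indeed, if $\langle a,Sf\rangle\in L^n$ for every $a\in L^n$, then $Sf$ is bounded. We therefore adapt $S$ to $a$, by applying Theorem \ref{th-BB} with a weight slightly more singular than $|a|^n$.

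To construct $Q$, we split $u$ into dyadic scales. Each piece is replaced by a superposition of divergence free bumps whose centres are distributed according to the measure $\omega\,dx$, locally normalized. The normalized measures satisfy a Carleson condition, whatever $\omega$ is. The error at each scale is controlled by the mass which is lost in passing to the next scale, and these losses telescope. This is reminiscent of the distinction between flat and convex atoms in \cite{ASW}.

Two further points enter. The bootstrap of \cite{BC} gains no integrability when $q=n$, and we replace it by the Fredholm alternative. Finally, flattening the boundary normally costs one derivative. We use the classical regularized flattening (see for instance \cite{MS}), for which the loss is only a factor $1/d$. The boundary condition absorbs this factor.

\subsection{Plan of the paper}

Section 2 contains the proofs of Theorem \ref{th-BB}, Theorem \ref{th-main} and Corollary \ref{cor-bounded}. Theorems \ref{th-univ} and \ref{th-sharp} are proved in Sections 3 and 4. Three lemmas of a standard nature are proved in the Appendix.

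\section{Construction of $S_a$ on $L^p$}

\subsection{A divergence free correction}

For $j\in\Z$ let $r_j=2^{-j}$, and let $M_jh(z)$ be the mean value of $|h|$ on the ball $B(z,2r_j)$. Functions on $\Omega$, such as $\omega$ or $D^ku$, are extended by zero.

\begin{proof}[Proof of Theorem \ref{th-BB}]
\textit{Step 1. The normalized measures.} Set
$$
\mu=\omega\,dx,\qquad \kappa_j(x)=\frac1{1+|x|/r_j},\qquad w_j=\kappa_j*\mu,\qquad d\nu_j=\frac{d\mu}{w_j}.
$$
Then $0<w_{j+1}\le w_j\le\mu(\Omega)$. On a ball $B$ of radius $R$ we have $w_j\ge\mu(B)/(1+2R/r_j)$, and hence
\begin{equation}\label{eq-growth}
\nu_j(B)\le1+2R/r_j.
\end{equation}
By Lemma \ref{lm-carleson} in the Appendix, this implies
\begin{equation}\label{eq-carleson}
\sum_jr_j^n\int(M_jh)^p\,d\nu_j\le C\|h\|_{L^p}^p,\qquad1<p<\infty.
\end{equation}
Let $x,z\in\R^n$ and $t=|x-z|/r_j$. We have $\kappa_j(x-y)\le(1+t)\kappa_j(z-y)$ for all $y$, and the same holds with $x$ and $z$ exchanged. Therefore
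\begin{equation}\label{eq-ratio}
\Big|\frac{w_j(x)}{w_j(z)}-1\Big|\le t.
\end{equation}
Moreover,
\begin{equation}\label{eq-loss}
(\kappa_j-\kappa_{j+1})(x-z)=\frac t{1+2t}\,\kappa_j(x-z)\ge\frac{\min(1,t)}3\,\kappa_j(x-z).
\end{equation}

\textit{Step 2. Definition of $Q$.} Fix $\rho\in C^\infty_c(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,N$. Put $\rho_j=r_j^{-n}\rho(\cdot/r_j)$ and
$$
u_j=(\rho_{j+1}-\rho_j)*u\quad\text{on }\{d>r_j\},\qquad\Omega_j=\{d>2r_j\}.
$$
The map $u\mapsto u_j$ annihilates polynomials of degree at most $N$. The Poincar\'e inequality on $B(z,2r_j)$ thus gives, for $1\le k\le N$,
\begin{equation}\label{eq-poincare}
\sup_{B(z,r_j)}\big(|u_j|+r_j|Du_j|\big)\le Cr_j^k\,M_j(D^ku)(z),\qquad z\in\Omega_j.
\end{equation}
Fix also $\eta\in C_c^\infty(B(0,1);\R^{n\times n})$ with divergence free columns and $\eta(0)=I$. As $i$-th column one can take $\partial_l\psi\,e_i-\partial_i\psi\,e_l$, where $l\ne i$ and $\psi\in C^\infty_c(B(0,1))$ equals $x_l$ near $0$. We define
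$$
Q_ju(x)=\int_{\Omega_j}\eta\Big(\frac{x-z}{r_j}\Big)u_j(z)\,d\nu_j(z),\qquad Qu=\sum_{j}Q_ju.
$$
Each $Q_ju$ is divergence free and belongs to $C_c^\infty(\Omega;\R^n)$. It vanishes when $r_j\geq\operatorname{diam}\Omega$.

\textit{Step 3. Continuity.} Let $u\in W^{k,p}$ and $\varphi\in L^{p'}$. By \eqref{eq-poincare}, the H\"older inequality, and \eqref{eq-carleson} for $p$ and $p'$,
$$
\int|\varphi|\sum_j|D^kQ_ju|\le C\sum_jr_j^n\int M_j(D^ku)\,M_j\varphi\,d\nu_j\le C\|D^ku\|_{L^p}\|\varphi\|_{L^{p'}}.
$$
So $\sum_j|D^kQ_ju|$ has $L^p$ norm at most $C\|D^ku\|_{L^p}$. By dominated convergence and the Poincar\'e inequality, the series defining $Qu$ converges in $W^{k,p}_0$. Its sum is divergence free and satisfies the stated bound.

Now let $\|u\|_{C^{k,\alpha}}\le1$. Taylor's formula gives $|u_j|\le Cr_j^{k+\alpha}$ on $\Omega_j$. By \eqref{eq-growth}, $|D^lQ_ju|\le Cr_j^{k+\alpha-l}$ on $\R^n$ for $l\le k+1$. The series therefore converges in $C^k(\R^n)$, its sum vanishes outside $\Omega$, and
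$$
|D^kQu(x)-D^kQu(y)|\le C\sum_j\min\big(r_j^\alpha,\,|x-y|r_j^{\alpha-1}\big)\le C_\alpha|x-y|^\alpha.
$$

\textit{Step 4. A pointwise bound.} From now on $kp=n$. For $x\in\Omega$, let $J=J(x)$ be the least integer with $d(x)>3r_J$, so that $d(x)\le6r_J$. For $l\ge J$ we have $\rho_{l+1}*u(x)=\rho_J*u(x)+\sum_{j=J}^lu_j(x)$. Subtracting $\sum_{j\le l}Q_ju(x)$ and letting $l\to\infty$ along a subsequence, we get for almost every $x$
\begin{equation}\label{eq-split}
|u-Qu|(x)\le|\rho_J*u(x)|+\sum_{j<J}|Q_ju(x)|+\sum_{j\ge J}|u_j-Q_ju|(x).
\end{equation}
Since $d\le7r_J$ on $B(x,r_J)$, the first term is at most $C\|u/d\|_{L^n}$. If $Q_ju(x)\ne0$, then $d(x)>r_j$, so only $j=J-2$ and $j=J-1$ contribute to the second term. By \eqref{eq-growth} and \eqref{eq-poincare}, each contributes at most $Cr_j^{k-n/p}\|D^ku\|_{L^p}=C\|D^ku\|_{L^p}$.

For the third term, set
$$
G_j=r_j^kM_j(D^ku),\qquad\delta_j=1-\frac{w_{j+1}}{w_j}\in[0,1].
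$$
We claim that
\begin{equation}\label{eq-key}
|u_j-Q_ju|(x)\le C\,G_j(x)\,\delta_j(x)\qquad\text{for }j\ge J.
\end{equation}
Indeed, $B(x,r_j)\subset\Omega_j$, and so $(u_j-Q_ju)(x)=w_j(x)^{-1}\int e(z)\,d\mu(z)$ with
$$
e(z)=\kappa_j(x-z)\,u_j(x)-\frac{w_j(x)}{w_j(z)}\,\eta\Big(\frac{x-z}{r_j}\Big)u_j(z).
$$
Let $t=|x-z|/r_j$. If $t\ge1$, the last term is absent, and \eqref{eq-poincare} at the point $x$ gives $|e(z)|\le C\kappa_j(x-z)G_j(x)$. If $t<1$, each of the factors $\kappa_j(x-z)$, $w_j(x)/w_j(z)$ and $\eta((x-z)/r_j)$ differs from the identity by at most $Ct$; for the second one this is \eqref{eq-ratio}. Also $|u_j(z)|\le CG_j(x)$ and $|u_j(z)-u_j(x)|\le CtG_j(x)$ by \eqref{eq-poincare}. Hence $|e(z)|\le CtG_j(x)$, while $\kappa_j(x-z)\ge\frac12$. In both cases \eqref{eq-loss} yields
$$
|e(z)|\le C\,G_j(x)\,(\kappa_j-\kappa_{j+1})(x-z).
$$
Integrating with respect to $\mu$ proves \eqref{eq-key}.

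\textit{Step 5. Summation over the scales.} Let $s=1/(p-1)$. For $0\le\tau\le1$ one has $1-\tau\le\max(1,1/s)(1-\tau^s)$. Taking $\tau=w_{j+1}/w_j$, we find
$$
\sum_jw_j^s\delta_j^{p'}\le\sum_jw_j^s\delta_j\le C\sum_j(w_j^s-w_{j+1}^s)\le C\mu(\Omega)^s.
$$
By the H\"older inequality,
$$
\Big(\sum_jG_j\delta_j\Big)^p\le\Big(\sum_jw_j^s\delta_j^{p'}\Big)^{p-1}\sum_j\frac{G_j^p}{w_j}\le C\mu(\Omega)\sum_j\frac{G_j^p}{w_j}.
$$
We integrate with respect to $\mu$, and use $kp=n$ and \eqref{eq-carleson}:
$$
\int\Big(\sum_jG_j\delta_j\Big)^pd\mu\le C\mu(\Omega)\sum_jr_j^n\int\big(M_j(D^ku)\big)^pd\nu_j\le C\mu(\Omega)\|D^ku\|_{L^p}^p.
$$
Together with \eqref{eq-split} and \eqref{eq-key}, this gives \eqref{eq-weighted}.
\end{proof}

\subsection{The right inverse}

Let $L^p_\sharp$ denote the $L^p$ functions with mean value zero. We need the known result for $a=0$ in the following form.

\begin{lemma}\label{lm-john}
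Let $\Omega$ be a John domain. There is a linear operator $P$ on $L^{1+}$ which maps $L^p$ into $W^{1,p}_0$ for every $1<p<\infty$, with
$$
\diw Pf=f-\frac1{|\Omega|}\int_\Omega f,\qquad\|DPf\|_{L^p}+\|Pf/d\|_{L^p}\le C\|f\|_{L^p}.
$$
\end{lemma}

\begin{proof}
The decomposition theorem of Diening, R\r{u}\v{z}i\v{c}ka and Schumacher \cite{DRS} provides a number $\sigma>1$ and countably many cubes (or balls) $W_i$ whose dilates $\sigma W_i$ lie in $\Omega$ and have bounded overlap. It also provides linear maps $g\mapsto g_i$ from $L^p_\sharp(\Omega)$ to $L^p_\sharp(W_i)$, independent of $p$, such that $g=\sum g_i$ and $\sum\|g_i\|^p_{L^p}\le C\|g\|^p_{L^p}$.

Let $g$ be $f$ minus its mean value. Bogovski\u{\i}'s operator \cite{Bo}, rescaled to $W_i$, gives $v_i\in W^{1,p}_0(W_i)$ with $\diw v_i=g_i$ and $\|Dv_i\|_{L^p}\le C\|g_i\|_{L^p}$. Since $d\ge c\operatorname{diam}W_i$ on $W_i$, the Poincar\'e inequality gives the same bound for $\|v_i/d\|_{L^p}$. We take $Pf=\sum v_i$.
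\end{proof}

The next lemma is essentially \cite[Lemma 10]{BC}. We include a short proof.

\begin{lemma}\label{lm-kernel}
Let $\Omega$ be a domain and $a\in L^n$. Let $g\in L^{n'}(\Omega)$, $g\not\equiv0$, satisfy $\int_\Omega g\,T_a\varphi=0$ for all $\varphi\in C_c^\infty(\Omega;\R^n)$. Then, up to a change of sign, $g>0$ almost everywhere, $\log g\in W^{1,1}_{\rm loc}$ and $a=\nabla\log g$. In particular, if $a$ is not a gradient, then $T_a(C^\infty_c)$ is dense in $L^n$.
\end{lemma}

\begin{proof}
We have $\nabla g=ga\in L^1$, and we may assume $g^+\not\equiv0$. Let $B\subset\Omega$ be a ball on which $g^+\not\equiv0$. For $0<\varepsilon<1$, the function $h_\varepsilon=\log(g^++\varepsilon)$ satisfies
$$
\nabla h_\varepsilon=\frac{g^+}{g^++\varepsilon}\,a,\qquad|\nabla h_\varepsilon|\le|a|.
$$
Moreover, $h_\varepsilon$ is bounded uniformly in $\varepsilon$ on a subset of $B$ of positive measure. By the Poincar\'e inequality, $(h_\varepsilon)$ is bounded in $L^1(B)$. Monotone convergence gives $\log g^+\in L^1(B)$. Hence $g>0$ almost everywhere on $B$, and $\nabla\log g=a$ there. Since $\Omega$ is connected, this conclusion spreads to every ball in $\Omega$. The last assertion follows from the Hahn--Banach theorem.
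\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
\textit{Step 1.} Choose bounded fields $a_i$ with $\|a-a_i\|_{L^n}\le4^{-i}$, $i\ge1$, and set
$$
\omega=1+\sum_{i\geq1}2^{in}|a-a_i|^n\in L^1(\Omega).
$$
Let $Q$ be given by Theorem \ref{th-BB} with $N=1$, let $P$ be given by Lemma \ref{lm-john}, and let $S=(I-Q)P$. Then $S$ is continuous from $L^p$ into $W^{1,p}_0$ for $1<p<\infty$, and
$$
T_aS=I+K,\qquad Kf=\langle a,Sf\rangle-\frac1{|\Omega|}\int_\Omega f.
$$
Let $\mathcal F$ be the family of the spaces $L^p$, $1<p<\infty$, for which $a\in L^{\max(p,n)}$. We show that $K$ is compact on each of them.

If $b$ is bounded, $f\mapsto\langle b,Sf\rangle$ is compact on $L^p$ by the Rellich theorem. It suffices to approximate $f\mapsto\langle a,Sf\rangle$ in operator norm by such maps. For $p\ne n$, the Sobolev and Morrey embeddings of $W^{1,p}_0$ give
$$
\|\langle a-b,Sf\rangle\|_{L^p}\le C\|a-b\|_{L^{\max(p,n)}}\|f\|_{L^p},
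$$
and we conclude by density. For $p=n$, \eqref{eq-weighted} and Lemma \ref{lm-john} give
$$
\|\langle a-a_i,Sf\rangle\|_{L^n}\le2^{-i}\Big(\int_\Omega|Sf|^n\omega\Big)^{1/n}\le C2^{-i}\|f\|_{L^n}.
$$

\textit{Step 2.} The space $Y=T_a(C_c^\infty)$ is contained in every member of $\mathcal F$, and it is dense in $L^n$ by Lemma \ref{lm-kernel}. Lemma \ref{lm-fredholm} in the Appendix provides finitely many $\varphi_i\in C^\infty_c(\Omega;\R^n)$ and $\psi_i\in L^\infty$ such that, with
$$
Rf=\sum_i\Big(\int_\Omega f\psi_i\Big)\varphi_i,\qquad\Lambda=I+K+T_aR=T_a(S+R),
$$
the map $\Lambda$ is a bijection of $L^{1+}$ and an isomorphism of each member of $\mathcal F$. The operator $S_a=(S+R)\Lambda^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bounded}]
Let $X=W^{1,n}_0\cap L^\infty$. We first show that $\diw X=L^n_\sharp$. Fix $f\in L^n_\sharp$. By Theorem \ref{th-BB}, Lemma \ref{lm-john} and the H\"older inequality, there is $C_0$ such that, for every weight $\omega$, the corresponding field $v=(I-Q)Pf$ satisfies $\int|v|\omega\le C_0\int\omega$ and belongs to
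$$
\mathcal C=\{v\in W^{1,n}_0:\ \diw v=f,\ \|Dv\|_{L^n}\le C_0\}.
$$
This set is convex and compact in $L^1$. Suppose that it does not meet the closed convex set $\{v:|v|\le C_0\text{ a.e.}\}$. Then the Hahn--Banach theorem gives a nonzero $h\in L^\infty(\Omega;\R^n)$ with $\int\langle v,h\rangle>C_0\int|h|$ for all $v\in\mathcal C$. The choice $\omega=|h|$ contradicts this.

A bounded sequence in $X$ has a subsequence that converges almost everywhere. By dominated convergence, $u\mapsto\langle a,u\rangle$ is therefore compact from $X$ into $L^n$. Having closed range of finite codimension is stable under compact perturbations \cite[Theorem IV.5.26]{Ka}. So $T_a(X)$ is closed in $L^n$, and it is dense by Lemma \ref{lm-kernel}.
\end{proof}

\section{Universal property for $S_a$}

In this section $\Omega$ is a Lipschitz domain. We call $(F,E)$ a \emph{regular pair} of order $m\geq 0$ for $\Omega$ if
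\begin{itemize}
\item $(F,E)=(W^{m,p},W^{m+1,p}_z)$ with $1<p<\infty$, and $\Omega$ is of class $C^{m,1}$, or
\item $(F,E)=(C^{m,\alpha},C^{m+1,\alpha}_z)$, and $\Omega$ is of class $C^{m+1,\alpha}$.
\end{itemize}
In both cases $E$ embeds compactly into $F$, componentwise.

We use the following known fact \cite[Theorem 9.2 and Remark 9.3]{CDK}, also stated as \cite[Theorem 8]{BC}. On a $C^\infty$ domain $O$ there is one linear operator $S_O$ such that $\diw S_Og=g$ whenever $\int_Og=0$, and which is continuous from $\{g\in F:\int_Og=0\}$ into $E$ for every regular pair for $O$.

\begin{lemma}\label{lm-param}
There is a linear operator $P$ on $L^{1+}$ such that, for every regular pair $(F,E)$ for $\Omega$, $P$ is continuous from $F$ into $E$ and $\diw P-I$ is compact on $F$.
\end{lemma}

\begin{proof}
\textit{Step 1. Flattening.} Fix a boundary point. After a rigid motion it is the origin, and near it $\Omega$ coincides with $\{x_n>\phi(x')\}$, where $\phi$ is Lipschitz. If $\Omega$ is of class $C^{m,1}$ or $C^{m+1,\alpha}$, then so is $\phi$. This follows from the implicit function theorem, since $e_n$ is nowhere tangent to a Lipschitz graph. Multiplying by a cut-off function, we may assume that $\phi$ is compactly supported and has this regularity on $\R^{n-1}$.

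Let $\theta\in C_c^\infty(\R^{n-1})$ have integral $1$. On $H=\{(y',t):t>0\}$ set
$$
\Phi(y',t)=\Big(y',\ \lambda t+\int\phi(y'-t\xi)\theta(\xi)\,d\xi\Big),
$$
with $\lambda$ so large that $J:=\det D\Phi=\partial_t\Phi_n\ge1$. Then $\Phi$ is a bi-Lipschitz $C^\infty$ diffeomorphism from $H$ onto $\{x_n>\phi(x')\}$.

A derivative of order $l\le m+1$ of the integral is a sum of terms $\int\partial^\beta\phi(y'-t\xi)\theta_1(\xi)\,d\xi$ with $|\beta|=l$ and $\theta_1\in C_c^\infty$. Taking $i\ge1$ further derivatives on the kernel turns such a term into $t^{-i}\int\partial^\beta\phi(y'-t\xi)\theta_2(\xi)\,d\xi$, where $\theta_2\in C_c^\infty$. Here $\int\theta_2=0$, because the result vanishes when $\partial^\beta\phi$ is replaced by a constant. So $|D^{m+2}\Phi|\le C/t$ if $\phi\in C^{m,1}$, and $|D^{m+1+i}\Phi|\le Ct^{\alpha-i}$ if $\phi\in C^{m+1,\alpha}$. For the matrix $\Gamma=D\Phi/J$, the chain rule then gives, on bounded subsets of $H$,
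\begin{align}
&D\Phi,\,\Gamma\in W^{m,\infty},\quad|D^{m+1}\Gamma|\le Ct^{-1}&&\text{if }\phi\in C^{m,1},\label{eq-G1}\\
&D\Phi,\,\Gamma\in C^{m,\alpha},\quad|D^{m+i}\Gamma|\le Ct^{\alpha-i}\ \ (i=1,2)&&\text{if }\phi\in C^{m+1,\alpha}.\label{eq-G2}
\end{align}
Choose a smooth convex domain $O\subset H$ which contains $H\cap B(0,\varepsilon)$ for some $\varepsilon>0$, and is so small that $V=\Phi(O)\subset\Omega$. Then $V\supset\Omega\cap U$ for some open neighbourhood $U$ of the origin. These choices do not depend on the regular pair.

Denote by $F(O)$, $E(O)$, $F(V)$, $E(V)$ the spaces corresponding to $F$ and $E$ on $O$ and $V$. The maps $\Phi$ and $\Phi^{-1}$ are of class $W^{m+1,\infty}$, respectively $C^{m+1,\alpha}$, so composition with them preserves these spaces. Multiplication by $J$ or $1/J$ preserves $F(O)$.

\textit{Step 2. Multiplication by $\Gamma$ is continuous on $E(O)$.} Let $\|v\|_{E(O)}\le1$. In the Leibniz formula for the derivatives of $\Gamma v$ of order at most $m+1$, only the term $h=(D^{m+1}\Gamma)v$ needs an argument.

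In the Sobolev case, $v\in W^{1,p}_0(O)\subset W^{1,p}_0(H)$. By \eqref{eq-G1} and the Hardy inequality, $\|h\|_{L^p}\le C\|v/t\|_{L^p}\le C$. The case $m=0$ also shows that $\Gamma v\in W^{1,p}_0(O)$, since multiplication by $\Gamma$ preserves $C_c^\infty(O)$.

In the H\"older case, $|v|\le Ct$, because $v$ is Lipschitz and vanishes on $\partial O$. By \eqref{eq-G2}, $|h|\le Ct^\alpha$ and $|Dh|\le Ct^{\alpha-1}$. Let $y,z\in O$. If both points have height $t\leq 2|y-z|$, the first bound gives $|h(y)-h(z)|\le C|y-z|^\alpha$. Otherwise $t\ge|y-z|$ on the segment $[y,z]$, and the second bound gives the same inequality.

\textit{Step 3. Patching.} For $f\in L^{1+}$, let $g=J\,(f\circ\Phi)$ on $O$, let $c(f)$ be the mean value of $g$, and put
$$
P_Vf=\big(\Gamma\,S_O(g-c(f))\big)\circ\Phi^{-1}.
$$
By Steps 1 and 2, $P_V$ is continuous from $F$ into $E(V)$. The Piola identity $\diw((\Gamma v)\circ\Phi^{-1})=(J^{-1}\diw v)\circ\Phi^{-1}$ gives
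$$
\diw P_Vf=f-c(f)\,b\quad\text{on }V,\qquad b=(1/J)\circ\Phi^{-1}\in F(V).
$$
Around an interior point we do the same with $\Phi$ the identity and $O=V=U$ a ball. Cover $\Ob$ by finitely many of the sets $U$, say $U_i$, and take $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ on $\Ob$. Then $Pf=\sum\chi_iP_{V_i}f$ defines a continuous map from $F$ into $E$, and
$$
\diw Pf-f=\sum_i\langle\nabla\chi_i,P_{V_i}f\rangle-\sum_ic_i(f)\,\chi_ib_i.
$$
The first sum gains one derivative and the second has finite rank. Both are compact on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-univ}]
Call a regular pair \emph{admissible} if $a$ satisfies the corresponding assumption of the theorem. The pairs $(L^p,W^{1,p}_0)$ of Theorem \ref{th-main} are the admissible Sobolev pairs of order $0$. Let $P$ be given by Lemma \ref{lm-param} and put $p_m=\frac n{m+1}$. Note that $p_m>1$ exactly when $m\le n-2$.

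\textit{Step 1. Choice of $S$.} Suppose first that some admissible pair has order at least $n-1$. Then $a\in W^{n-1,s}$ for some $s>1$. By the Sobolev embedding, for every $m\le n-2$ we have $a\in W^{m,r}$ with some $r>p_m$. So the case $p=r=p_m$ can always be avoided by increasing $r$. We set $S=P$.

Otherwise, all admissible pairs have order at most $n-2$. For each $m\le n-2$ such that $a\in W^{m,p_m}$, choose $a_{m,i}\in C^\infty(\Ob;\R^n)$ with $\|a-a_{m,i}\|_{W^{m,p_m}}\le4^{-i}$. Summing over these $m$, put
$$
\omega=1+\sum_m\sum_{i\ge1}\big(2^i|D^m(a-a_{m,i})|\big)^{p_m}\in L^1(\Omega).
$$
We set $S=(I-Q)P$, where $Q$ is given by Theorem \ref{th-BB} with $N=n-1$.

In both cases, for every admissible pair, $S$ is continuous from $F$ into $E$ and $\diw S-I$ is compact on $F$.

\textit{Step 2. The map $f\mapsto\langle a,Sf\rangle$ is compact on $F$.} For a H\"older pair this holds because $F$ is an algebra and $E$ embeds compactly into $F$. For a Sobolev pair it holds when $a$ is replaced by a field $b\in C^\infty(\Ob;\R^n)$. Unless $p=r=p_m$, Lemma \ref{lm-product} in the Appendix gives
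$$
\|\langle a-b,Sf\rangle\|_{W^{m,p}}\le C\|a-b\|_{W^{m,r}}\|f\|_{W^{m,p}},
$$
and we conclude by density.

Let now $p=r=p_m$; we may assume that we are in the second case of Step 1. The Hardy inequality on $\Omega$ and the embedding $W^{m,p}\subset L^n$ give
$$
\|Pf/d\|_{L^n}\le C\|f\|_{L^n}\le C\|f\|_{W^{m,p}}.
$$
Hence \eqref{eq-weighted} with $k=m+1$ yields
$$
\big\||D^m(a-a_{m,i})|\,|Sf|\big\|_{L^p}\le2^{-i}\Big(\int_\Omega|Sf|^p\omega\Big)^{1/p}\le C2^{-i}\|f\|_{W^{m,p}}.
$$
Lemma \ref{lm-product} covers all other terms of the Leibniz formula. So $f\mapsto\langle a-a_{m,i},Sf\rangle$ has norm at most $C2^{-i}$ on $W^{m,p}$, and compactness follows.

\textit{Step 3. Conclusion.} Let $\mathcal F$ consist of the spaces $F$ of all admissible pairs. We have shown that $K=T_aS-I$ is compact on each of them, and each contains $T_a(C_c^\infty)$. If $a$ is not a gradient, Step 2 of the proof of Theorem \ref{th-main} applies without change.

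If $a=\nabla A$, then $A\in W^{1,n}(\Omega)$. By Trudinger's inequality, $e^A\in L^s$ for every $s<\infty$, and $\nabla e^A=e^Aa$. For $1<p<n$ the operator $T_a$ is continuous from $W^{1,p}_0$ into $L^p$, so by density
\begin{equation}\label{eq-orth}
\int_\Omega e^A\,T_au=0\qquad\text{for all }u\in W^{1,p}_0.
\end{equation}
Fix $h\in C^\infty_c(\Omega)$ with $\int e^Ah=1$. By Lemma \ref{lm-kernel}, only multiples of $e^A$ annihilate $T_a(C_c^\infty)$, so $Y=T_a(C^\infty_c)+\R h$ is dense in $L^n$. Apply Lemma \ref{lm-fredholm} with this $Y$, write $y_i=T_a\varphi_i+c_ih$, and define $R$ and $S_a=(S+R)\Lambda^{-1}$ as before. Then $f-T_aS_af$ is a multiple of $h$. By \eqref{eq-orth} it equals $(\int_\Omega e^Af)\,h$.
\end{proof}

\section{Non-existence results}

If $\chi\in C_c^\infty(\Omega)$ is not zero, then $\chi e_1$ is not a gradient, since $\partial_2\chi\not\equiv0$. We use this in the first two parts below.

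\begin{proof}[Proof of Theorem \ref{th-sharp}]
(i) Assume $0\in\Omega$. Define $s\in(1,\infty)$ by $\frac1s=\frac1p-\frac mn$ and put $\gamma=-n/s'$. With a nonzero $\chi\in C_c^\infty(\Omega\setminus\{0\})$, let
$$
a=\gamma\,\nabla\log|x|+\chi e_1.
$$
This field is not a gradient. It has the stated regularity because $|D^la|\le C|x|^{-l-1}$. Let $f$ be smooth on $\R^n\setminus\{0\}$ and equal to $|x|^{-n/s}/\log(1/|x|)$ near $0$. There $|D^lf|\le C|x|^{-n/p}/\log(1/|x|)$ for $l\le m$, so $f\in W^{m,p}(\Omega)$.

Suppose that $u\in W^{m+1,p}_{\rm loc}\subset W^{1,s}_{\rm loc}$ solves $T_au=f$. Then $\diw(|x|^\gamma u)=|x|^\gamma f$ in a punctured neighbourhood of $0$. For $0<\varepsilon<R$ with $R$ small, the divergence theorem gives
$$
\int_{\varepsilon<|x|<R}\frac{dx}{|x|^n\log(1/|x|)}=R^\gamma\int_{B(0,R)}\diw u-\varepsilon^\gamma\int_{B(0,\varepsilon)}\diw u.
$$
By the H\"older inequality, the right-hand side is at most $C\|\diw u\|_{L^s(B(0,R))}$. The left-hand side tends to $\infty$ as $\varepsilon\to0$, a contradiction.

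(ii) Let $(x_i)$ be dense in $\Omega$ and let $b=\sum_i2^{-i}|x-x_i|^{-n/p}$, which lies in $L^q$ for all $q<p$. Adding to $b$, if necessary, a nonnegative $\chi\in C_c^\infty(\Omega)$, we may assume that $a=be_1$ is not a gradient. If $u\in W^{1,p}_0$ and $T_au=1$, then $bu_1\in L^p$. As $u_1$ is continuous, this forces $u_1(x_i)=0$ for all $i$, so $u_1\equiv0$. Hence $\diw u=1$, which contradicts $\int_\Omega\diw u=0$.

(iii) Extend the solution $u$ to a field in $C^{k,\alpha}(\R^n;\R^n)$. Since $|\diw u-1|\le C|u|$ in $\Omega$, we have $\diw u=1$ on $\partial\Omega$. Given $x_0\in\partial\Omega$, there is thus an index $i$ with $\nabla u_i(x_0)\ne0$. Near $x_0$, the set $\{u_i=0\}$ is a $C^{k,\alpha}$ hypersurface which contains the Lipschitz hypersurface $\partial\Omega$. By invariance of domain, the two coincide in a neighbourhood of $x_0$.

(iv) Approximating $a$ by bounded fields, we see that $u\mapsto\langle a,u\rangle$ is compact from $W^{1,p}_0$ into $L^p$. So $\diw$ is a compact perturbation of a surjective operator, and its range is closed. Only constants annihilate this range, which is therefore $L^p_\sharp$. A simply connected planar domain with this property is a John domain \cite{ADM,JKK}.
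\end{proof}

\section{Appendix}

\subsection{A Carleson embedding}

The following is a form of the classical Carleson embedding theorem.

\begin{lemma}\label{lm-carleson}
If the measures $\nu_j$, $j\in\Z$, satisfy \eqref{eq-growth}, then \eqref{eq-carleson} holds with $C=C(n,p)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure on $\R^n\times\Z$ which equals $r_j^n\nu_j$ on $\R^n\times\{j\}$. For a ball $B$ of radius $R$, since $n\geq2$,
$$
\sigma\{(z,j):B(z,2r_j)\subset B\}\le\sum_{r_j\le R}r_j^n(1+2R/r_j)\le C|B|.
$$
Let $h\in L^1(\R^n)$ and $\tau>0$. The balls $B(z,2r_j)$ with $M_jh(z)>\tau$ have bounded radii. By the Vitali lemma, there are disjoint balls $B_i$ among them such that each of the others lies in some $5B_i$. Thus
$$
\sigma\{(z,j):M_jh(z)>\tau\}\le C\sum_i|B_i|\le C\|h\|_{L^1}/\tau.
$$
Since also $M_jh\le\|h\|_{L^\infty}$, the Marcinkiewicz theorem gives the result.
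\end{proof}

\subsection{Multiplication in Sobolev spaces}

\begin{lemma}\label{lm-product}
Let $\Omega$ be a Lipschitz domain, $1<p\le r<\infty$, $r\ge\frac n{m+1}$ and $i+l\le m$. Then
$$
\big\||D^ib|\,|D^lu|\big\|_{L^p}\le C\|b\|_{W^{m,r}}\|u\|_{W^{m+1,p}},
$$
except possibly when $p=r=\frac n{m+1}$ and $(i,l)=(m,0)$.
\end{lemma}

\begin{proof}
Put $\xi=\frac1r-\frac{m-i}n\le\frac1p$ and $\zeta=\frac1p-\frac{m+1-l}n<\frac1p$. By the Sobolev embedding, $D^ib$ lies in $L^{1/\xi}$ if $\xi>0$, and in every $L^s$, $s<\infty$, otherwise. The same holds for $D^lu$ with $\zeta$, and $D^lu$ is bounded if $\zeta<0$.

If $\xi,\zeta>0$, then $\xi+\zeta\le\frac1p+\frac1r-\frac{m+1}n\le\frac1p$, and the H\"older inequality applies. It also applies if $\min(\xi,\zeta)\le0$ and $\xi<\frac1p$. There remains the case $\xi=\frac1p$, in which $r=p$, $i=m$ and $l=0$. Then $\zeta<0$ unless $p=\frac n{m+1}$.
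\end{proof}

\subsection{A Fredholm lemma}

This is a version of \cite[Lemma 8]{BB03} for a family of spaces.

\begin{lemma}\label{lm-fredholm}
Let $\mathcal F$ be a family of Banach spaces which includes $L^p(\Omega)$ for all $1<p\le n$, and each member of which embeds continuously into one of these spaces. Let $K:L^{1+}\to L^{1+}$ be linear, and compact on each $F\in\mathcal F$. Let $Y$ be a linear subspace of $\bigcap_{F\in\mathcal F}F$ which is dense in $L^n$. Then there are $y_1,\dots,y_\ell\in Y$ and $\psi_1,\dots,\psi_\ell\in L^\infty$ such that
$$
\Lambda f=f+Kf+\sum_{i=1}^\ell\Big(\int_\Omega f\psi_i\Big)y_i
$$
is a bijection of $L^{1+}$ and an isomorphism of each $F\in\mathcal F$.
\end{lemma}

\begin{proof}
On $L^n$, the kernel $Z$ of $I+K$ and the quotient $L^n/(I+K)L^n$ have the same finite dimension $\ell$. The image of $Y$ in the quotient is a dense subspace, hence the whole quotient. Choose $y_i\in Y$ whose classes form a basis. Choose $\psi_i\in L^\infty$ such that $f\mapsto(\int f\psi_i)_{i\le\ell}$ is injective on $Z$.

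Let $f\in L^n$ and $\Lambda f=0$. Passing to the quotient gives $\int f\psi_i=0$ for all $i$. Then $f\in Z$, and so $f=0$.

On each $F\in\mathcal F$, $\Lambda$ is a compact perturbation of the identity. So it has closed range, and it is injective if and only if it is onto. In particular $\Lambda(L^n)=L^n$. For $1<p<n$, the closed subspace $\Lambda(L^p)$ contains $L^n$, so it equals $L^p$, and $\Lambda$ is injective on $L^p$. Hence $\Lambda$ is a bijection of $L^{1+}$. It is then injective on every $F\in\mathcal F$, and therefore an isomorphism of $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, \textit{Adv. Math.} 206 (2006), 373--401.

\bibitem{Ar} D. Ars\'enio, The trace-free Beurling--Ahlfors transform and the Bourgain--Brezis problem for Hodge systems, arXiv:2608.04237.

\bibitem{ASW} R. Ayoush, D. Stolyarov and M. Wojciechowski, Sobolev martingales, \textit{Rev. Mat. Iberoam.} 37 (2021), 1225--1246.

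\bibitem{Bo} M. E. Bogovski\u{\i}, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, \textit{Soviet Math. Dokl.} 20 (1979), 1094--1098.

\bibitem{BB03} J. Bourgain and H. Brezis, On the equation $\diw Y=f$ and application to control of phases, \textit{J. Amer. Math. Soc.} 16 (2003), 393--426.

\bibitem{BB07} J. Bourgain and H. Brezis, New estimates for elliptic equations and Hodge type systems, \textit{J. Eur. Math. Soc.} 9 (2007), 277--315.

\bibitem{BC} P. Bousquet and G. Csat\'o, The equation $\diw u+\langle a,u\rangle=f$, arXiv:1901.05783.

\bibitem{BMPR} P. Bousquet, L. Moonens, T. Picon and E. Russ, Global solvability in critical Sobolev spaces for divergence-type equations associated with elliptic systems of vector fields, arXiv:2611.07904.

\bibitem{BRWY} P. Bousquet, E. Russ, Y. Wang and P.-L. Yung, Approximation in higher-order Sobolev spaces and Hodge systems, \textit{J. Funct. Anal.} 276 (2019), 1430--1478.

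\bibitem{CD} G. Csat\'o and B. Dacorogna, A Dirichlet problem involving the divergence operator, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 829--848.

\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \textit{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

\bibitem{DDSWY} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, Bounded representatives in critical Sobolev--Hodge spaces, arXiv:2608.07845.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, \textit{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

\bibitem{JKK} R. Jiang, A. Kauranen and P. Koskela, Solvability of the divergence equation implies John via Poincar\'e inequality, arXiv:1307.1340.

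\bibitem{Ka} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MS} V. G. Maz'ya and T. O. Shaposhnikova, \textit{Theory of Sobolev Multipliers}, Springer, 2009.

\end{thebibliography}

\end{document}
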